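\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\Aut}{\mathrm{Aut}}
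\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\bbr}[1]{[\![#1]\!]}

\title[The Ardakov--Wadsley bound in type C]
{The Ardakov--Wadsley bound in type C: \\ a $p$-adic Banach Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the Ardakov--Wadsley lower bound for the canonical
dimension of Iwasawa modules in characteristic zero, as extended to
non-split groups by Ardakov--Johansson, is attained by a simple module
for the non-split group of type $C_n$ over $\Q_p$, for all $n \geq 2$
and all odd $p$. The module comes from an admissible unitary $p$-adic
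Banach analogue of the Weil representation. We build this
representation from a lift of a supersingular $p$-divisible group,
although the group being represented acts on no such lift. The same
construction gives an admissible unitary Banach representation of
canonical dimension $n[L:\Q_p]$ of a finite cover of $\Sp_{2n}(L)$
whenever $[L:\Q_p]$ is even.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The theorem of Ardakov--Wadsley \cite{aw} says that an admissible
$p$-adic Banach representation of a semisimple group is either
finite-dimensional or large. Let $\Gamma$ be a compact $p$-adic Lie
group, let $E/\Q_p$ be a finite extension, and write
$E\bbr{\Gamma} := E \otimes_{\Z_p} \Z_p\bbr{\Gamma}$. By
Schneider--Teitelbaum \cite{st}, continuous duality is an
anti-equivalence between admissible $E$-Banach representations of
$\Gamma$ and finitely generated $E\bbr{\Gamma}$-modules. The size of
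such a module $N \neq 0$, and of the corresponding representation, is
measured by the \textit{canonical dimension}
\[
  d(N) := \dim \Gamma -
  \min\big\{ i : \Ext^i_{E\bbr{\Gamma}}(N, E\bbr{\Gamma}) \neq 0 \big\}.
\]
Suppose that the Lie algebra of $\Gamma$ is semisimple and that $p$ is
odd and very good for its root system. Let $r(\Gamma)$ be half the
smallest dimension of a non-zero coadjoint orbit of the complex group
with the same root system. Then
\begin{equation}
  \label{eq:aw}
  d(N) \geq r(\Gamma) \qquad \text{whenever } \dim_E N = \infty.
\end{equation}
This is \cite[Theorem A]{aw} when the Lie algebra is split (see also
Schmidt \cite{schmidt}), and it is the main theorem of
Ardakov--Johansson \cite{aj} in general. Ardakov--Wadsley
\cite[Section 1.2]{aw} observe that an induced module attains the bound
in type $A$, and they leave open whether it is best possible in general.

In type $C_n$, every odd prime is very good and $r(\Gamma) = n$. A
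proper parabolic subgroup has codimension at least $2n-1$, so parabolic
induction cannot reach the bound when $n \geq 2$. With complex
coefficients, the representation of size $n$ is the Weil representation
\cite{weil}. Its usual construction needs a Haar measure on $\Q_p$, and
for this reason $p$ is inverted in versions over more general
coefficient rings such as \cite{trias}.

Fix an odd prime $p$. Let $B$ be the quaternion division algebra over
$\Q_p$, with maximal order $\calo_B$ and conjugation
$b \mapsto \overline{b}$. The non-split simply connected group of type
$C_n$ over $\Q_p$ is
\[
  \Un_n(B) := \big\{ g \in \Mat_n(B) : {}^t\overline{g}\, g = 1 \big\}.
\]
We prove that the bound is sharp for this group in every rank.

\begin{theorem}
  \label{thm:sharp}
  Let $n \geq 2$ and let $\Gamma$ be a compact open subgroup of
  $\Un_n(B)$. There is a simple $\Q_p\bbr{\Gamma}$-module of canonical
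  dimension $n = r(\Gamma)$.
\end{theorem}

\begin{remark}
  Theorem \ref{thm:sharp} shows that no lower bound depending only on
  the root system $C_n$ can improve on \eqref{eq:aw}. It concerns the
  non-split form, and so the bound in the generality of \cite{aj}. We
  prove nothing about the smallest dimension for the split group
  $\Sp_{2n}(\Z_p)$ or for other root systems.
\end{remark}

Theorem \ref{thm:sharp} rests on a Banach analogue of the Weil
representation. From now on, $E$ is the unramified quadratic extension
of $\Q_p$, with ring of integers $\calo_E$ and residue field $k$. Let
$G := \Un_m(B)$ with Lie algebra $\mfg$. Since $E$ splits $B$, there is
a symplectic $E$-vector space $D$ of dimension $2m$ such that
\[
  \Mat_m(B) \otimes E = \End_E(D), \qquad \mfg \otimes E = \mfsp(D).
\]
For a Lie subalgebra $\mfh \subset \mfg$, consider the condition that
its moment map has only the trivial zero:
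\begin{equation}
  \label{eq:moment}
  \big\{ v \in D \otimes_E \overline{E} :
  (Yv, v) = 0 \text{ for all } Y \in \mfh \big\} = \{0\}.
\end{equation}

\begin{theorem}
  \label{thm:weil}
  Let $m \geq 1$. There is an $E$-Banach space $\Pi$ with unit ball
  $\Pi^\circ$ and a homomorphism
  $\omega: G \to \Aut_{\calo_E}(\Pi^\circ)/\calo_E^\times$ such that,
  \begin{enumerate}[(a)]
    \item $\omega$ lifts to a continuous linear representation of an
      open subgroup of $G$;
    \item if $H \subset G$ is a closed subgroup whose Lie algebra
      satisfies \eqref{eq:moment}, then $\Pi$ is admissible of
      canonical dimension $m$ for every sufficiently small compact open
      subgroup of $H$.
  \end{enumerate}
\end{theorem}

The closest earlier work is that of Shin \cite{shin}. Using the theta
groups of Mumford \cite{mumford} and Moret-Bailly \cite{mb}, he proves a
Stone--von Neumann theorem over a locally noetherian base and attaches
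Weil representations, including mod $p$ ones, to abelian schemes and to
symplectic $p$-divisible groups. Each reduction $\Pi^\circ/p^r$ is a
representation of this kind. Sections \ref{subsec:finite} and
\ref{subsec:modpr} reprove the part of this theory that we need.

The obstacle in characteristic zero is that no open subgroup of $G$ acts
on a lift of the supersingular $p$-divisible group, because $\mfg$ would
then preserve the Hodge filtration on $D$. We use instead that the
\textit{universal cover} of a $p$-divisible group does not depend on the
lift, a consequence of Drinfeld's rigidity lemma \cite{katz} that is
central in Scholze--Weinstein \cite{sw}. This makes $G$ act projectively
on the Heisenberg representation of an arbitrary lift modulo every power
of $p$. To find the dimension of the limit, we show that elements of $G$
near $1$ act modulo $p$, to leading order, as multiplication by quadratic
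characters. Dieudonn\'e theory and \eqref{eq:moment} then control the
locus where these characters are all trivial.

Theorem \ref{thm:weil} also applies to split symplectic groups over
fields that split $B$.

\begin{corollary}
  \label{cor:L}
  Let $L/\Q_p$ be a finite extension and let $n \geq 1$. Every
  sufficiently small compact open subgroup of $\Un_n(B \otimes L)$ has
  an admissible Banach representation of canonical dimension
  $n[L:\Q_p]$. If $[L:\Q_p]$ is even, then a finite central extension of
  $\Sp_{2n}(L)$ has an admissible unitary Banach representation of
  canonical dimension $n[L:\Q_p]$.
\end{corollary}

To extract a simple module from $\Pi$, we must exclude
finite-dimensional subrepresentations of compact subgroups. Let
$\Pi^\fin$ be the union of the finite-dimensional subspaces of $\Pi$
that are stable under some open subgroup of $G$. The following result
shows in particular that $\Pi$ is not the completion of a locally
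algebraic representation.

\begin{proposition}
  \label{prop:finite}
  If $m \geq 2$, then $\Pi^\fin$ is finite-dimensional and every
  $\omega(g)$ acts on it by a scalar.
\end{proposition}

Two properties of the classical Weil representation are left unproved
here. We expect both of them to hold.

\begin{conj}
  The projective representation $\omega$ lifts to a double cover of $G$,
  and the locally analytic vectors of $\Pi$ are annihilated by the kernel
  of the natural map from the enveloping algebra of $\mfsp(D)$ to the
  Weyl algebra of $D$.
\end{conj}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{A Weil representation for supersingular
\texorpdfstring{$p$}{p}-divisible groups}
\label{sec:weil}

In Sections \ref{subsec:finite} and \ref{subsec:modpr}, we work over
$R := \calo_E/p^r$ for a fixed $r \geq 1$. Points of group functors are
taken with values in arbitrary $R$-algebras $R'$, quotients are fpqc
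quotients, and invariants are scheme-theoretic invariants. We write
$\calo(A)$ for the ring of functions on $A$ and $S^\vee$ for
$\Hom_R(S, R)$.

\subsection{Finite Heisenberg groups}
\label{subsec:finite}

Let $A$ be a finite locally free commutative group scheme over $R$ of
$p$-power order $|A|$, with a perfect alternating pairing
$\eps: A \times A \to \G_m$. Since $p$ is odd, $\eps^2$ is also perfect.
A \textit{Heisenberg module} for $A$ is an $R$-module $S$ with operators
$\rho(v) \in \Aut_{R'}(S \otimes R')$, functorial in $v \in A(R')$, such
that
\begin{equation}
  \label{eq:heis}
  \rho(v)\rho(w) = \eps(v, w)\rho(v + w).
\end{equation}
Call it \textit{basic} if $S$ is free of rank $|A|^{1/2}$. The following
is a form of the Stone--von Neumann theorem (cf.\ \cite[Chapter V]{mb}).

\begin{lemma}
  \label{lem:svn}
  Let $S$ and $S'$ be basic Heisenberg modules for $A$.
  \begin{enumerate}[(a)]
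    \item There is an isomorphism $S \to S'$, unique up to $R^\times$.
    \item If $J \subset A$ is a finite locally free closed subgroup and
      $\eps$ is trivial on $J \times J$, then $S^J$ is free of rank
      $|A|^{1/2}/|J|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Give $\cala := \calo(A)^\vee$ the product that is transpose to
  $f \mapsto \eps(v, w) f(v + w)$. Heisenberg modules are the same as
  left $\cala$-modules. Evaluation at $v \in A(R')$ is a unit
  $[v] \in \cala \otimes R'$, and $[v][w] = \eps(v, w)[v + w]$.

  We first show that $\cala \otimes k$ is central simple. Consider the
  algebra of operators on $\calo(A_k)$ generated by the transposes of
  left and right multiplications. The transpose of conjugation by $[v]$
  is multiplication by $\eps(v, \cdot)^2$. Taking $v$ to be the
  universal point and using that $\eps^2$ is perfect, we see that this
  algebra contains all multiplication operators. The transpose of left
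  multiplication by $[v]$ is $f \mapsto \eps(v, \cdot) f(v + \cdot)$, so
  the algebra also contains all convolution operators. Multiplications
  and convolutions generate $\End_k(\calo(A_k))$, because
  $(v, w) \mapsto (v + w, w)$ is an automorphism of $A \times A$. This
  proves the claim.

  By comparing ranks and applying Nakayama's lemma, $\cala \to \End_R(S)$
  is an isomorphism. Every Heisenberg module is therefore of the form
  $S \otimes_R N$, functorially in the $R$-module $N$. This gives (a).

  For (b), view $\calo(A) = \cala^\vee$ as a left $\cala$-module. It is
  a sum of $|A|^{1/2}$ copies of $S$. Its $J$-invariants are the
  functions with $f(v + t) = \eps(t, v) f(v)$ for $t \in J$. By descent
  these are the sections of a line bundle on $A/J$, so they form a free
  $R$-module of rank $|A|/|J|$. Since $R$ is local, (b) follows.
\end{proof}

\subsection{The representation modulo \texorpdfstring{$p^r$}{powers of p}}
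\label{subsec:modpr}

Choose an elliptic curve $\cale$ over $\Z_p$ whose reduction has trace of
Frobenius $0$; such reductions exist by Deuring's theorem. Then $\cale_k$
is supersingular and its $p^2$-power Frobenius is $-p$. We have
$\End(\cale_k[p^\infty]) = \calo_B$, and conjugation is the adjoint for
the Weil pairing. Let $X := \cale[p^\infty]^m$ over $R$, with the product
polarization. It is a formal group of height $2m$ with coordinate ring
\[
  R\bbr{x} := R\bbr{x_1, \ldots, x_m}, \qquad
  x_l \circ [-p] \equiv x_l^{p^2} \pmod{p}.
\]
Its universal cover and Tate module are
\[
  V := \varprojlim_{p} X, \qquad T := \varprojlim_{p} X[p^a] \subset V.
\]
We have $V = \bigcup_a p^{-a}T$, $V/T = X$, and
$p^{-a}T/p^bT \cong X[p^{a + b}]$. The Weil pairing extends to an
alternating pairing
\[
  \pair{\cdot, \cdot}: V \times V \longrightarrow
  \Q_p(1) := \varprojlim_p \mu_{p^\infty}.
\]
Let $\psi: \Q_p(1) \to \mu_{p^\infty}$ be the projection with kernel
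$\Z_p(1)$ and define
\[
  \eps(v, w) := \psi\big(\tfrac{1}{2}\pair{v, w}\big).
\]
The annihilator of $p^aT$ under $\eps$ is $p^{-a}T$. For $a \geq 0$,
$\eps$ induces a perfect alternating pairing on $A_a := p^{-a}T/p^aT$,
which has order $p^{4am}$.

We use the lattice model of the Heisenberg representation. For
$a \geq 0$, let
\[
  M_a := \big\{ f \in \calo(p^{-a}T) :
  f(v + t) = \eps(t, v) f(v) \text{ for all } t \in T \big\}.
\]
By descent, $M_a$ is free of rank $1$ over the local ring
$\calo(X[p^a])$, compatibly with restriction in $a$ and reduction in $r$.
Define
\[
  M := \varprojlim_a M_a, \qquad \Omega_a := M_a^\vee, \qquad
  \Omega := \varinjlim_a \Omega_a.
\]
Then $\Omega$ is free over $R$. The module $M$ is free of rank $1$ over
$R\bbr{x}$, and any $f_0 \in M$ with $f_0(0) = 1$ generates it.

For $w \in V(R')$, let $\rho(w)$ be the operator on $\Omega \otimes R'$
that is transpose to $f \mapsto \eps(w, \cdot) f(w + \cdot)$. These
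operators satisfy \eqref{eq:heis}. If $t \in T$, then $\rho(t)$ is
transpose to multiplication by $\eps(t, \cdot)^2$. The locus in $X$ where
these characters are trivial for all $t \in p^aT$ is $X[p^a]$, so
\[
  \Omega^{p^aT} = \Omega_a.
\]
This is a Heisenberg module for $A_a$, and it is basic because it is free
of rank $p^{2am}$.

By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{katz}, reduction modulo
$p$ is injective on $\End(X)$ and there is an integer $e_r \geq 0$ such
that
\begin{equation}
  \label{eq:rigid}
  p^{e_r}\Mat_m(\calo_B) \subset \End(X) \subset
  \End(X_k) = \Mat_m(\calo_B).
\end{equation}
Hence $G$ acts on $X$ by quasi-isogenies and on $V$ by automorphisms,
compatibly with reduction in $r$. These quasi-isogenies preserve the
polarization, since this can be checked modulo $p$. They therefore have
degree $1$ and preserve $\eps$. In general they do not preserve $T$.

\begin{proposition}
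  \label{prop:intertwine}
  For each $g \in G$, there is an automorphism $\omega(g)$ of $\Omega$,
  unique up to $R^\times$, such that for all $v \in V$,
  \begin{equation}
    \label{eq:intertwine}
    \omega(g)\rho(v) = \rho(gv)\omega(g).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\Omega'$ be $\Omega$ with the operators $\rho'(v) := \rho(gv)$,
  and let $\Omega'_a$ be its submodule of $p^aT$-invariants. Then
  $\Omega'_a = \Omega^{p^agT}$ is a Heisenberg module for $A_a$, and
  $\Omega' = \bigcup_a \Omega'_a$.

  Fix $a$. By \eqref{eq:rigid}, we can choose $b$ so large that
  $p^{b - a}g^{-1}$ and $p^{a + b}g$ are isogenies of $X$. Then
  $p^bT \subset p^agT \subset p^{-b}T$. The subgroup
  $J := p^agT/p^bT$ of $A_b$ is isomorphic to the kernel of
  $p^{b - a}g^{-1}$, so it is finite locally free of order
  $p^{2(b - a)m}$. The pairing $\eps$ is trivial on $J \times J$ because
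  $g$ preserves $\eps$. By Lemma \ref{lem:svn}(b),
  $\Omega'_a = \Omega_b^J$ is free of rank $p^{2am}$. Thus $\Omega'_a$ is
  basic.

  By Lemma \ref{lem:svn}(a), the isomorphisms $\Omega_a \to \Omega'_a$
  form an $R^\times$-torsor. Restriction to $p^aT$-invariants maps the
  torsor for $a + 1$ equivariantly, hence bijectively, to the torsor for
  $a$. The inverse limit of these torsors is the set of automorphisms
  satisfying \eqref{eq:intertwine}.
\end{proof}

If $g \in G$ is an automorphism of $X$, then one choice of $\omega(g)$ is
the transpose of $f \mapsto f \circ g$. We call it the
\textit{geometric} choice. It fixes the element $\delta \in \Omega_0$
given by evaluation at $0$. If $g \in 1 + p^{2a}\End(X)$ with $a \geq 1$
and $v \in p^{-a}T$, then $t := gv - v$ lies in $p^aT$ and
$f(gv) = \eps(t, v) f(v) = f(v)$. So the geometric choice satisfies
\begin{equation}
  \label{eq:trivial}
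  \omega(g)|_{\Omega_a} = 1 \qquad
  \text{for } g \in G \cap \big(1 + p^{2a}\End(X)\big).
\end{equation}

\subsection{The Banach representation}
\label{subsec:banach}

We now let $r$ vary and write $\Omega^{(r)}$ and $M^{(r)}$ for the modules
above. Define
\[
  \Pi^\circ := \varprojlim_r \Omega^{(r)}, \qquad \Pi := \Pi^\circ[1/p].
\]
Then $\Pi^\circ$ is the $p$-adic completion of a free $\calo_E$-module and
$\Pi^\circ/p^r = \Omega^{(r)}$. Let
\[
  K := G \cap \Mat_m(\calo_B), \qquad
  K_j := G \cap \big(1 + p^j\Mat_m(\calo_B)\big).
\]
The group $K$ acts on $X_k$, so the geometric choices define a linear
action of $K$ on $\Omega^{(1)}$.

\begin{proof}[Proof of Theorem \ref{thm:weil}(a)]
  Units of $\calo_E/p^r$ lift to $\calo_E/p^{r + 1}$, so the operators of
  Proposition \ref{prop:intertwine} can be chosen compatibly in $r$. This
  gives an automorphism $\omega(g)$ of $\Pi^\circ$, unique up to
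  $\calo_E^\times$. By uniqueness, $\omega$ is a homomorphism modulo
  scalars.

  Fix $f_0 \in \varprojlim_r M^{(r)}$ with $f_0(0) = 1$ and view it as a
  linear form on $\Pi^\circ$. For $g \in K$, the reduction of $\omega(g)$
  modulo $p$ is a non-zero multiple of the geometric choice. We can
  therefore normalize $\omega(g)$ by
  \[
    f_0\big(\omega(g)\delta\big) = 1.
  \]
  Let $a, r \geq 1$ and $h \in K_{e_r + 2a}$. By \eqref{eq:rigid}, the
  reduction of $\omega(h)$ modulo $p^r$ is then the geometric choice, and
  by \eqref{eq:trivial} it is trivial on $\Omega_a^{(r)}$. In particular
  it fixes $\delta$, so the normalization gives
  $\omega(gh) \equiv \omega(g)\omega(h) \pmod{p^r}$ for all $g \in K$.
  It follows that $g \mapsto \omega(g)\xi$ is continuous on $K$ for every
  $\xi \in \Pi$. Since the $\omega(g)$ are isometries, the map
  $K \times \Pi \to \Pi$ is continuous.

  For $g, h \in K$, we have $\omega(g)\omega(h) = \gamma(g, h)\omega(gh)$
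  with
  \[
    \gamma(g, h) = f_0\big(\omega(g)\omega(h)\delta\big) \in 1 + p\calo_E.
  \]
  Thus $\log\gamma$ is a continuous $2$-cocycle on $K$ with values in $E$.
  By Lazard's comparison theorem \cite[Th\'eor\`eme V.2.4.10]{lazard} and
  Whitehead's lemma,
  \[
    H^2_{\mathrm{cont}}(K, E) = H^2(\mfg, E)^K = 0.
  \]
  So $\log\gamma(g, h) = \beta(g) + \beta(h) - \beta(gh)$ for a continuous
  function $\beta: K \to E$. Since $\beta(1) = 0$, there is an open
  subgroup $K' \subset K$ on which $\beta$ takes values in $p\calo_E$. Then
  $g \mapsto \exp(-\beta(g))\,\omega(g)$ is a continuous linear
  representation of $K'$.
\end{proof}

From now on, $K'$ acts on $\Pi$ through this representation. Its reduction
modulo $p$ is the geometric action.

\begin{remark}
  \label{rem:unique}
  Two continuous linear lifts of $\omega$ to open subgroups differ by a
  continuous character. Since $\mfg = [\mfg, \mfg]$, they agree on a
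  smaller open subgroup. In particular, for each $g \in G$ the operator
  $\omega(g)$ intertwines the actions of $h$ and $ghg^{-1}$ for all $h$
  near $1$. The central extension $\widehat{G}$ of $G$ by
  $\calo_E^\times$ defined by $\omega$ is therefore a locally compact
  group with open subgroup $\calo_E^\times \times K'$, and it acts
  continuously on $\Pi$.
\end{remark}

\section{Quadratic characters of the universal cover}
\label{sec:quadratic}

In this section $R = k$. Since $x_l \circ [-p] = x_l^{p^2}$, we have
\[
  \calo(p^{-c}T) = k\big[x_1^{1/p^\infty}, \ldots, x_m^{1/p^\infty}\big]
  \big/ \big(x_1^{p^{2c}}, \ldots, x_m^{p^{2c}}\big).
\]
The ring of functions on $V$ is $P := \varprojlim_c \calo(p^{-c}T)$. It is
a local ring. It is also a completion with respect to a finitely generated
ideal, so $P/(x_1, \ldots, x_m) = \calo(T)$. Each $Y \in \mfg$ defines an
element $Q_Y \in P$ by
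\[
  Q_Y(v) := \eps(Yv, v) - 1.
\]

\begin{proposition}
  \label{prop:zeros}
  Let $\mfh \subset \mfg$ satisfy \eqref{eq:moment} and let
  $Y_1, \ldots, Y_s \in \Mat_m(\calo_B)$ be a basis of $\mfh$. There is an
  integer $c \geq 0$ such that for every $a \geq 0$, every $k$-algebra
  $R'$, and every $v \in V(R')$,
  \[
    \eps(p^{2a}Y_iv, v) = 1 \text{ for all } i
    \quad \Longrightarrow \quad v \in p^{-a - c}T(R').
  \]
\end{proposition}

\begin{proof}
  Replacing $v$ by $p^av$ reduces us to $a = 0$. It then suffices to show
  that the ideal $(Q_{Y_1}, \ldots, Q_{Y_s})$ of $P$ contains a power of
  every $x_l$. Suppose not. Then there is a prime $\mfp$ that contains all
  of the $Q_{Y_i}$ but not all of the $x_l$. We use it to construct a
  non-zero point of $T$ and then a vector contradicting \eqref{eq:moment}.

  Choose a valuation ring $\calo'$ of the fraction field of $P/\mfp$ that
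  dominates $P/\mfp$. After renumbering, the image $\varpi$ of $x_1$
  generates the ideal $(x_1, \ldots, x_m)\calo'$. It is a non-zero
  non-unit. The localization of $\calo'/\bigcap_b \varpi^b\calo'$ at the
  radical of $(\varpi)$ is a valuation ring of rank $1$. Let $C$ be the
  completed algebraic closure of its fraction field. We obtain a
  $k$-algebra homomorphism $\alpha: P \to \calo_C$ with
  \[
    \alpha(Q_{Y_i}) = 0, \qquad \alpha(x_l) \in \varpi\calo_C, \qquad
    \alpha(x_1) = \varpi, \qquad 0 < |\varpi| < 1.
  \]

  Let $\overline{R} := \calo_C/\varpi$. The reduction of $\alpha$ modulo
  $\varpi$ factors through $\calo(T)$ and defines a point
  $v \in T(\overline{R})$. This point is non-zero because
  $x_1^{1/p}(v) = \varpi^{1/p} \neq 0$. For $b \geq 0$, the function
  $w \mapsto \psi(\frac{1}{2}p^{-b}\pair{Y_iw, w})$ is an element of $P$
  whose $p^b$-th power is $1 + Q_{Y_i}$. Since $\calo_C$ is a domain of
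  characteristic $p$, its image under $\alpha$ is $1$. This holds for all
  $b$, so
  \begin{equation}
    \label{eq:null}
    \pair{Y_iv, v} = 0 \in \Z_p(1)(\overline{R}).
  \end{equation}

  The ring $\overline{R}$ is the quotient of a perfect ring by a principal
  ideal, so it is f-semiperfect in the sense of Scholze--Weinstein. Over
  such a ring, the Dieudonn\'e module functor on $p$-divisible groups is
  fully faithful up to isogeny \cite[Theorem A]{sw}. We may identify $D$
  with the rational covariant Dieudonn\'e module of $X_k$. Since
  $T(\overline{R}) = \Hom(\Q_p/\Z_p, X_{\overline{R}})$ is torsion-free, we
  get an $\Mat_m(\calo_B)$-equivariant injection
  \[
    T(\overline{R}) \hookrightarrow
    D \otimes_E B_\cris^+(\overline{R}), \qquad w \mapsto w_D.
  \]
  The Weil pairing $\pair{w, v}: \Q_p/\Z_p \to \mu_{p^\infty}$ is the
  composite of $w$, the polarization, and the Cartier dual of $v$.
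  Dieudonn\'e theory is compatible with duality \cite[Section 5.3]{bbm},
  so \eqref{eq:null} gives
  \[
    (Y_iv_D, v_D) = 0 \text{ for all } i, \qquad v_D \neq 0.
  \]

  Finally, $\overline{R} = \calo_{C^\sharp}/p$ for the untilt $C^\sharp$ of
  $C$ defined by $p - [\varpi]$. Hence $B_\cris^+(\overline{R})$ is
  Fontaine's period ring for $C^\sharp$, which is a domain because it
  embeds in $B_{\mathrm{dR}}^+$. The quadrics $(Y_iw, w)$ thus have a
  common non-trivial zero over a field extension of $E$. By the
  Nullstellensatz they have one over $\overline{E}$, which contradicts
  \eqref{eq:moment}.
\end{proof}

\section{Canonical dimension}
\label{sec:dimension}

Let $H \subset G$ be a closed subgroup whose Lie algebra $\mfh$ satisfies
\eqref{eq:moment}. Write $H_j := H \cap K_j$ and
$\mfh_0 := \mfh \cap \Mat_m(\calo_B)$. For large $j$, the group $H_j$ is
uniform, it equals $\exp(p^j\mfh_0)$, and $H_j^p = H_{j + 1}$.

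\subsection{Invariants modulo \texorpdfstring{$p$}{p}}

We keep $R = k$ and write $\Omega = \Omega^{(1)}$ and $M = M^{(1)}$. Let
$\mfm$ be the maximal ideal of $k\bbr{x}$. The ideal of $X[p^b]$ is
$I_b := (x_1^{p^{2b}}, \ldots, x_m^{p^{2b}})$.

\begin{proposition}
  \label{prop:growth}
  There are constants $C_1, C_2 > 0$ such that for all large $j$,
  \[
    C_1\, p^{jm} \leq \dim_k \Omega^{H_j} \leq C_2\, p^{jm}.
  \]
\end{proposition}

\begin{proof}
  The groups $H_j$ decrease, so it suffices to treat $j = 2a$. By
  \eqref{eq:trivial}, $H_j$ acts trivially on $\Omega_a$, which has
  dimension $p^{jm}$. This is the lower bound.

  For the upper bound, let $Y_1, \ldots, Y_s$ be a basis of $\mfh_0$ and
  let $c$ be as in Proposition \ref{prop:zeros}. Consider the elements
  \[
    g_i := \exp(p^jY_i) \in H_j, \qquad
    g_i \equiv 1 + p^jY_i \pmod{p^{2j}\Mat_m(\calo_B)}.
  \]
  Fix a generator $f_0$ of $M$ and write $f_0 \circ g_i = u_if_0$ with
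  $u_i \in k\bbr{x}^\times$. For $v \in p^{-j}T$, the point $g_iv - v$ lies
  in $T$ and is congruent to $p^jY_iv$ modulo $p^jT$. Therefore
  \[
    u_i(v) = \eps(g_iv - v, v) = \eps(p^{2a}Y_iv, v)
    \qquad \text{for } v \in p^{-j}T.
  \]
  The map $p^{-j}T \to X[p^j]$ is faithfully flat. So by Proposition
  \ref{prop:zeros}, the closed subscheme of $X[p^j]$ on which all $u_i$
  equal $1$ is contained in $X[p^{a + c}]$. In terms of ideals,
  \[
    I_{a + c} \subset (u_1 - 1, \ldots, u_s - 1) + I_{2a}.
  \]
  Take $a > c$. Then $I_{2a} \subset \mfm I_{a + c}$, and Nakayama's lemma
  lets us drop the last term. With $\nu := mp^{2(a + c)}$, we have
  $\mfm^\nu \subset I_{a + c}$ and hence
  \begin{equation}
    \label{eq:ideal}
    \mfm^b \subset \sum_{i = 1}^s (u_i - 1)\,\mfm^{b - \nu}
    \qquad \text{for all } b \geq \nu.
  \end{equation}

  We now compare $g_i - 1$ with multiplication by $u_i - 1$. For
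  $\varphi \in k\bbr{x}$,
  \begin{equation}
    \label{eq:leading}
    (\varphi f_0) \circ g_i - \varphi f_0
    = (u_i - 1)\varphi f_0 + u_i(\varphi \circ g_i - \varphi)f_0.
  \end{equation}
  Since $g_i$ is the identity on $X[p^{2a}]$, we have
  $x_l \circ g_i - x_l \in \mfm^{p^{4a}}$. Take $a$ so large that
  $p^{4a} \geq \nu + 2$. Then for $\varphi \in \mfm^{b - \nu}$,
  \[
    \varphi \circ g_i - \varphi \in \mfm^{b - \nu - 1 + p^{4a}}
    \subset \mfm^{b + 1}.
  \]

  Let $\xi \in \Omega^{H_j}$, viewed as a linear form on $M$. It kills the
  left side of \eqref{eq:leading}. If $b \geq \nu$ and $\xi$ kills
  $\mfm^{b + 1}M$, then $\xi$ kills each $(u_i - 1)\mfm^{b - \nu}M$, and by
  \eqref{eq:ideal} it kills $\mfm^bM$. Every element of $\Omega$ kills
  $\mfm^bM$ for large $b$, so descending induction shows that $\xi$ kills
  $\mfm^\nu M$. Thus
  \[
    \dim_k \Omega^{H_j} \leq \dim_k k\bbr{x}/\mfm^\nu \leq \nu^m
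    = m^mp^{2cm} \cdot p^{jm}. \qedhere
  \]
\end{proof}

\subsection{Characteristic zero}

For a uniform pro-$p$ group $\Gamma$, the rings $k\bbr{\Gamma}$ and
$\calo_E\bbr{\Gamma}$ are Auslander regular. The \textit{grade} of a module
is the least degree in which its $\Ext$ group with values in the ring is
non-zero. As over $E$, the canonical dimension of a $k\bbr{\Gamma}$-module
is $\dim\Gamma$ minus its grade. We recall the proof of a standard
comparison.

\begin{lemma}
  \label{lem:reduction}
  Let $N \neq 0$ be a finitely generated $\calo_E\bbr{\Gamma}$-module without
  $p$-torsion. Then $N[1/p]$ and $N/p$ have the same canonical dimension,
  over $E\bbr{\Gamma}$ and $k\bbr{\Gamma}$ respectively.
\end{lemma}

\begin{proof}
  Let $\Lambda := \calo_E\bbr{\Gamma}$ and let $e$ be the grade of $N/p$
  over $\Lambda/p$. We have
  $\Ext^i_\Lambda(N, \Lambda/p) = \Ext^i_{\Lambda/p}(N/p, \Lambda/p)$. The
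  long exact sequence for multiplication by $p$ on $\Lambda$, together with
  Nakayama's lemma, shows that $\Ext^i_\Lambda(N, \Lambda)$ vanishes for
  $i < e$ and has no $p$-torsion for $i = e$.

  It remains to see that $\Ext^e_\Lambda(N, \Lambda) \neq 0$. In a
  descending chain of submodules of $N$, all but finitely many successive
  quotients have larger grade than $N$ \cite[Section 2.5]{aw}. For the chain
  $(p^iN)_i$, all of these quotients are isomorphic to $N/p$, which has grade
  $e + 1$ over $\Lambda$. So $N$ has grade at most $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weil}(b)]
  Admissibility and canonical dimension do not change on passing to an open
  subgroup. So we may take $\Gamma = H_j \subset K'$ with $j$ large. The
  module $N := \Hom_{\calo_E}(\Pi^\circ, \calo_E)$ is a compact
  $\calo_E\bbr{\Gamma}$-module without $p$-torsion. The continuous dual of
  $\Pi$ is $N[1/p]$, and $N/p$ is dual to $\Omega^{(1)}$. By Proposition
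  \ref{prop:growth}, the coinvariants $(N/p)_\Gamma$ are finite. By the
  topological Nakayama lemma, $N$ is finitely generated and $\Pi$ is
  admissible.

  Emerton--Pa\v{s}k\={u}nas \cite[Proposition 2.18]{ep} show that if a
  finitely generated $k\bbr{\Gamma}$-module has canonical dimension $d$,
  then for large $i$ the dimension of its $\Gamma^{p^i}$-coinvariants lies
  between two positive constant multiples of $p^{id}$. By Proposition
  \ref{prop:growth}, $N/p$ has canonical dimension $m$. Now apply Lemma
  \ref{lem:reduction}.
\end{proof}

\subsection{Groups over extensions of \texorpdfstring{$\Q_p$}{Qp}}
\label{subsec:L}

\begin{proof}[Proof of Corollary \ref{cor:L}]
  Let $m := n[L:\Q_p]$. Compose the standard Hermitian form on
  $(B \otimes L)^n$ with the trace from $L$ to $\Q_p$. This gives a
  non-degenerate Hermitian space of rank $m$ over $B$. It has an orthonormal
  basis because the reduced norm $B^\times \to \Q_p^\times$ is surjective.
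  Thus $H := \Un_n(B \otimes L)$ is the centralizer of $L$ in $G = \Un_m(B)$.

  The field $L$ acts on $D$ by self-adjoint operators. We get an orthogonal
  decomposition indexed by the embeddings $\tau: L \to \overline{E}$,
  \[
    D \otimes_E \overline{E} = \bigoplus_\tau D_\tau, \qquad
    \mfh \otimes_{\Q_p} \overline{E} = \bigoplus_\tau \mfsp(D_\tau).
  \]
  Given $v \neq 0$, choose $\tau$ and $w \in D_\tau$ with $(v, w) \neq 0$. The
  operator $Y: u \mapsto (u, w)w$ lies in $\mfsp(D_\tau)$, and
  $(Yv, v) = -(v, w)^2 \neq 0$. Hence $\mfh$ satisfies \eqref{eq:moment},
  and the first assertion follows from Theorem \ref{thm:weil}.

  If $[L:\Q_p]$ is even, then $L$ splits $B$ and $H \cong \Sp_{2n}(L)$. By
  Moore \cite[Theorem 10.4]{moore}, this group has a universal topological
  central extension $\widetilde{H}$, whose kernel is the finite group of
  roots of unity in $L$. The inclusion $H \to G$ therefore lifts to a
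  continuous homomorphism from $\widetilde{H}$ to the group $\widehat{G}$ of
  Remark \ref{rem:unique}. This makes $\Pi$ a unitary representation of
  $\widetilde{H}$. The finite extension $\widetilde{H}$ splits over an open
  subgroup of $H$. Since $\mfh = [\mfh, \mfh]$, the resulting action agrees
  with that of Theorem \ref{thm:weil} on a smaller open subgroup.
\end{proof}

\section{Proof of the sharpness theorem}
\label{sec:proof}

Take $m = n \geq 2$ and $H = G$. Condition \eqref{eq:moment} holds by the
case $L = \Q_p$ of Section \ref{subsec:L}. The smooth representations of a
compact open subgroup of $G$ grow faster than Proposition \ref{prop:growth}
allows, because the minimal nilpotent orbit has no point over $\Q_p$. Let
$\mfg_0 := \mfg \cap \Mat_n(\calo_B)$, and fix a large $j_0$ with
$K_{j_0} \subset K'$.

\begin{lemma}
  \label{lem:orbit}
  There is a constant $C_3 > 0$ with the following property. If $j > j_0$
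  and $\sigma$ is an irreducible $\overline{E}$-representation of
  $K_{j_0}/K_j$ that is non-trivial on $K_{j - 1}$, then
  $\dim\sigma \geq C_3\, p^{j(n + 1)}$.
\end{lemma}

\begin{proof}
  Let $\mfu := p^{j_0}\mfg_0$. Since $j_0$ is large, Howe's orbit method
  \cite[Theorem 1.1]{howe} applies to $K_{j_0} = \exp(\mfu)$. It attaches to
  $\sigma$ the coadjoint orbit of a character $\chi: \mfu \to \Q_p/\Z_p$.
  The representation $\sigma$ is trivial on $K_i$ exactly when $\chi$ is
  trivial on $p^i\mfg_0$, and $(\dim\sigma)^2$ is the index in $\mfu$ of the
  radical of $\chi([\cdot, \cdot])$. In our case $\chi$ is the reduction of
  $p^{-j}\ell$ for a surjective linear form $\ell: \mfg_0 \to \Z_p$.

  Under the trace form, $\ell$ corresponds to a non-zero $Y \in \mfg$. The
  rank of $\ell([\cdot, \cdot])$ is the dimension of the orbit of $Y$ in
  $\mfsp(D)$, which is even. For $n \geq 2$, the only non-zero orbit of
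  dimension at most $2n$ is the minimal nilpotent orbit, whose elements have
  rank $1$ on $D$ (see \cite{cm}; an orbit that is not nilpotent has
  dimension at least $4n - 2$). Every element of $\Mat_n(B)$ has even rank on
  $D$, because $B$ is a division algebra. So $\ell([\cdot, \cdot])$ has rank
  at least $2n + 2$.

  The surjective forms $\ell$ make up a compact set. Hence there is an $e$,
  independent of $\ell$, such that the matrix of $\ell([\cdot, \cdot])$ on
  $\mfg_0$ has a minor of size $2n + 2$ and valuation at most $e$. By the
  theory of elementary divisors,
  \[
    (\dim\sigma)^2 \geq p^{(2n + 2)(j - 2j_0) - e}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
  Continuous finite-dimensional representations of $p$-adic Lie groups are
  analytic, so the split semisimple Lie algebra $\mfg \otimes E = \mfsp(D)$
  acts locally finitely on $\Pi^\fin$. We get an isotypic decomposition
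  \[
    \Pi^\fin = \bigoplus_W \Pi_W, \qquad \Pi_W \cong W \otimes \pi_W.
  \]
  Here $W$ runs over the irreducible algebraic representations of $\Sp(D)$,
  and $\pi_W$ is the space of vectors in $W^* \otimes \Pi$ fixed by some open
  subgroup of $K'$.

  Choose a $K$-stable lattice $W^\circ \subset W^*$. For large $j$, the group
  $K_j$ acts trivially on $W^\circ/p$. The $K_j$-invariants of
  $W^\circ \otimes \Pi^\circ$ form a closed saturated submodule, whose
  reduction embeds in $(W^\circ/p) \otimes (\Omega^{(1)})^{K_j}$. By
  Proposition \ref{prop:growth},
  \[
    \dim \pi_W^{K_j} \leq C_2 \cdot \dim W \cdot p^{jn}.
  \]
  Comparing with Lemma \ref{lem:orbit} gives
  $\pi_W^{K_j} = \pi_W^{K_{j - 1}}$ for all large $j$. So $\pi_W$ and $\Pi_W$
  are finite-dimensional.

  By Remark \ref{rem:unique}, each $\omega(g)$ preserves $\Pi_W$. If
  $\Pi_W \neq 0$, we obtain a homomorphism from $G$ to the profinite group
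  $\Aut(\Pi_W \cap \Pi^\circ)/\calo_E^\times$. Since $n \geq 2$, the simply
  connected group $G$ is isotropic, so it is generated by unipotent elements
  \cite[Theorem 7.6]{pr}. These lie in divisible subgroups, so $G$ has no
  non-trivial finite quotient. Hence every $\omega(g)$ acts on $\Pi_W$ by a
  scalar. Then $\mfg$ acts trivially on $\Pi_W$, so $W$ is trivial and
  $\Pi^\fin = \Pi_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
  The element $-1 \in G$ is an automorphism of $X$ modulo every $p^r$. The
  geometric choice of $\omega(-1)$ is an involution $\iota$ of $\Pi^\circ$.
  Each element of $K'$ conjugates $\iota$ to $\pm\iota$, and reduction modulo
  $p$ shows that the sign is $+$. So $\Pi = \Pi^+ \oplus \Pi^-$ as a
  representation of $K'$, where $\Pi^\pm$ are the eigenspaces of $\iota$. Both
  are non-zero, because modulo $p$ the element $-1$ acts by $1$ on $M/\mfm M$
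  and by $-1$ on $\mfm M/\mfm^2M$.

  By Proposition \ref{prop:finite}, $\iota$ acts on $\Pi^\fin$ by a scalar.
  So one of the two eigenspaces, say $\Pi'$, meets $\Pi^\fin$ trivially. Let
  $\Gamma' := \Gamma \cap K'$ and let $N'$ be the continuous dual of $\Pi'$. By
  Theorem \ref{thm:weil}, $N'$ is a non-zero finitely generated
  $E\bbr{\Gamma'}$-module of canonical dimension at most $n$. Canonical
  dimension is unchanged by restriction of scalars to $\Q_p$
  \cite[Section 2.6]{aw} and by induction from an open subgroup, and it does
  not increase on quotients. Choose a simple quotient $N$ of
  \[
    \Q_p\bbr{\Gamma} \otimes_{\Q_p\bbr{\Gamma'}} N'.
  \]
  Then $d(N) \leq n$.

  If $N$ were finite-dimensional, then the image of $N'$ in $N$ would be a
  non-zero finite-dimensional quotient of $N'$. By duality, $\Pi'$ would
  contain a non-zero vector of $\Pi^\fin$. Hence $N$ is infinite-dimensional,
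  and \eqref{eq:aw} gives $d(N) \geq n$.
\end{proof}

\end{document}
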